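\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\C}{{\bf c}}
\newcommand{\Y}{\tilde{\bf y}}

\begin{document}

\title{Unsuppressed Flavor Violation with Supersymmetric Axion-like Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the top Yukawa operator is neutral under the Peccei-Quinn (PQ) symmetry, the
leading logarithms in the flavor-changing couplings of an axion-like particle (ALP)
to down-type quarks fall as $1/\tan^2\beta$. We show that the couplings themselves
are not suppressed in supersymmetric models whose $\mu$-term carries PQ charge.
A higgsino-stop loop leaves a finite term which survives both at large $\tan\beta$
and for arbitrarily heavy superpartners. We obtain the complete one-loop top Yukawa
contribution at leading power in the heavy masses. We also obtain the complete
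two-loop strong and top Yukawa corrections at large $\tan\beta$, for arbitrary ratios
of the superpartner masses. The one-loop superpartner term obeys a lower bound which
holds for any flavor structure of the soft terms. For a common superpartner mass of
2~TeV, the $b\to s\,a$ amplitude is about 15 times the leading-log result at
$\tan\beta=10$, and about 130 times at $\tan\beta=30$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%

Rare meson decays such as $B\to Ka$ and $K\to\pi a$ are among the best laboratory
probes of a light axion-like particle (ALP). They occur even if the ALP couples
universally to the three generations, because the Yukawa interactions break flavor
in loops. The size of this minimal flavor violation decides which ALP decay
constants $f_a$ the experiments can reach.

Choi, Im, Park and Yun \cite{CIPY} computed the effect in the leading log
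approximation, for two Higgs doublet models (2HDMs) and for the minimal
supersymmetric standard model (MSSM). Let $n_u$ and $n_H$ be the Peccei-Quinn (PQ)
charges of the up-type Yukawa operator $u^cQH_2$ and of the Higgs bilinear $H_1H_2$.
They argued that the large top mass requires $n_u=0$ for a field theoretic ALP.
Their result for the coupling to left-handed down-type quarks then reads
\begin{equation}
c^d_{ij}\big|_{\rm LL}=n_H\,\frac{y_t^2}{16\pi^2}\,V_{ti}^*V_{tj}\,
\cos^2\beta\,\ln\frac{M}{m_t}\qquad(i\neq j),
\label{LL}
\end{equation}
with or without supersymmetry (SUSY). Here $M$ is the mass of the heavy Higgs bosons
and superpartners, $y_t$ is the top Yukawa coupling of the standard model (SM), and
$V$ is the CKM matrix. They concluded that the flavor bounds become weak at large
$\tan\beta$.

The running and the weak scale matching of ALP couplings have since been worked out
in detail \cite{Chala,Bauer,Bonilla}, including the running in the MSSM \cite{CIKS}.
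The full one-loop amplitude of the non-supersymmetric DFSZ model \cite{DFSZ} is also
known, and it shares the factor $\cos^2\beta$ \cite{HallWise,FLT,Alonso}. Two
contributions that can exceed it at large $\tan\beta$ have been identified, both of
two-loop order. One comes from the $aW\widetilde W$ coupling \cite{ILS}. The other,
found by Gao and Nierste \cite{GN}, is proportional to the quartic coupling between
the PQ scalar and the doublets. Relative to the one-loop term it is of order
$m_A^2/(16\pi^2f_a^2)$, so it matters when the heavy Higgs mass $m_A$ is not small
compared to $f_a$.

In this paper, we show that (\ref{LL}) misses the dominant term in SUSY models.
At large $\tan\beta$ the one-loop coupling is
\begin{equation}
c^d_{ij}=n_H\,\frac{y_t^2}{16\pi^2}\,V_{ti}^*V_{tj}\,
F\!\left(\frac{m_{\tilde t_R}^2}{|\mu|^2}\right),\qquad
F(x)=\frac{1-x+x\ln x}{(1-x)^2}.
\label{intro}
\end{equation}
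Since $F(1)=1/2$, there is no suppression by $\tan\beta$, by the SUSY scale or by a
second loop. The term is a finite threshold correction, so a leading log analysis
cannot see it. We derive the one-loop formula for general $n_u$, $n_H$ and
$\tan\beta$, and then compute the two-loop corrections to (\ref{intro}) from the
strong and top Yukawa interactions.

Chargino-stop loops have been considered before for the light pseudoscalar of the
next-to-minimal model (NMSSM). Hiller \cite{Hiller} obtained the part of the
$b\to s\,a$ amplitude that grows with $\tan\beta$; see also \cite{HP}. For unmixed
higgsinos that part cancels in the PQ limit, and (\ref{intro}) belongs to the next
order in $1/\tan\beta$. Heng et al.\ \cite{Heng} kept subleading one-loop chargino
terms in a numerical study. The term (\ref{intro}) should be a limit of any complete
one-loop NMSSM amplitude, but to our knowledge it has not been isolated or applied to
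the ALP effective theory. We know of no earlier two-loop calculation of it. The
closest one is for the $Z$ and Higgs penguins of the MSSM with a decoupled gluino
\cite{BBKU}.

The paper is arranged as follows. Sec.~\ref{sec:loops} gives the one-loop and
two-loop couplings. Sec.~\ref{sec:UV} applies them to field theoretic and string
theoretic ALPs and establishes the lower bounds. Sec.~\ref{sec:pheno} discusses meson
decays, and Sec.~\ref{sec:conc} concludes. The two-loop diagrams are evaluated in
Appendix~\ref{app:diag} and checked in Appendix~\ref{app:check}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flavor-changing ALP couplings induced by superpartners}
\label{sec:loops}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the Georgi-Kaplan-Randall basis \cite{GKR} and the notation of \cite{CIPY}.
The ALP couples to the fermion $\psi$ and the scalar $\phi$ of each chiral multiplet
$\Phi$ as
\begin{equation}
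{\cal L}=\cA_\mu\sum_\Phi\left[\psi^\dagger\bar\sigma^\mu\C_\Phi\psi
+\phi^\dagger\C_\Phi\, i\overleftrightarrow{D}^\mu\phi\right],\qquad
\cA_\mu=\frac{\partial_\mu a}{f_a},
\label{L}
\end{equation}
with $\C_\Phi=c_\Phi{\bf 1}$ at the cutoff $\Lambda_a$. The gauginos have no such
coupling, i.e.\ the PQ symmetry is not an $R$-symmetry. The soft terms and the
superpotential
\begin{equation}
W=u^c\,\Y_u\,QH_2+d^c\,\Y_d\,QH_1+e^c\,\Y_e\,LH_1+\mu H_1H_2
\end{equation}
do not depend on $a$. The relevant combinations of couplings are
\begin{equation}
n_u=c_Q+c_{u^c}+c_{H_2},\quad n_d=c_Q+c_{d^c}+c_{H_1},\quad n_H=c_{H_1}+c_{H_2}.
\end{equation}
By ALP-dependent hypercharge and baryon number rotations we set
\begin{equation}
c_Q=c_{H_2}=0,\qquad c_{u^c}=n_u,\qquad c_{H_1}=n_H .
\label{basis}
\end{equation}
We want the coefficient $c^d_{ij}$ of $\cA_\mu\bar d_{Li}\gamma^\mu d_{Lj}$, for
$i\neq j$, below the weak scale.

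We work to first order in $1/f_a$, so saxion and axino loops do not enter. We also
work to leading power in the ratio of the weak scale to the superpartner and heavy
Higgs masses, so the heavy fields can be integrated out in the unbroken phase. It is
enough to take $\cA_\mu$ constant. Its only effect is then to replace the momentum
$p$ by $p+c\cA$ in the kinetic term of a field with coupling $c$, and by $p-c\cA$ for
the conjugate field. In this section the right-handed squark mass matrices are
diagonal in the corresponding quark mass bases, and we keep only the top Yukawa
coupling $\tilde y_t=y_t/\sin\beta$ in $\Y_u$.

We abbreviate the squared masses and the loop factors as
\begin{gather}
h=|\mu|^2,\quad u=m_{\tilde t_R}^2,\quad q=m_{\tilde Q_3}^2,\quad
G=|M_3|^2,\quad w=m_A^2,\nonumber\\
\kappa_t=\frac{\tilde y_t^2}{16\pi^2},\qquad
\kappa_s=\frac43\,\frac{g_3^2}{16\pi^2}.
\end{gather}
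These are $\overline{\rm DR}'$ parameters at the scale $\mu_R$. We write
$\int_k=\int d^dk/(i\pi^2)$ with modified minimal subtraction, so that
$\int_kf(k^2)=\int_0^\infty ds\,s\,f(-s)$ when the integral converges. The one-loop
functions we need are
\begin{gather}
\{B,\,z\}(s;x,y)=-\int_0^1d\xi\,\{1,\,\xi\}\,
\ln\frac{(1-\xi)x+\xi y+\xi(1-\xi)s}{\mu_R^2},\nonumber\\
T(x)=x\left(1-\ln\frac{x}{\mu_R^2}\right).
\end{gather}

\subsection{One-loop couplings}

In the basis (\ref{basis}) the gauge boson and gaugino loops of $Q$ contain no field
that couples to $\cA_\mu$. The $\Y_d$ loops are diagonal in the down quark mass
basis. This leaves the $\tilde H_2$-$\tilde t^c$ loop and the $H_2$-$t^c$ loop.
Both give $\delta\C_Q=\delta c_3\,P_t$, where $P_t$ projects on the doublet that
contains the top quark. In the down quark mass basis $(P_t)_{ij}=V_{ti}^*V_{tj}$.

At $\cA_\mu=0$, the higgsino-stop loop adds to the lagrangian the term
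\begin{equation}
\kappa_t\int_k\frac{Q^\dagger\bar\sigma\cdot k\,P_tQ}{(k^2-h)\,[(p-k)^2-u]}
=\kappa_t\,z(-p^2;h,u)\;Q^\dagger\bar\sigma\cdot p\,P_tQ .
\label{self}
\end{equation}
The coupling of the stop shifts $p\to p-n_u\cA$, which gives
$\delta c_3=-n_u\kappa_t\,z(0;h,u)$.

The higgsino $\tilde H_2$ has no ALP coupling, but its mass turns
$\tilde H_2^\dagger$ into $\tilde H_1$, which does. After $\tilde H_1$ is eliminated,
the factor $k^\mu/(k^2-h)$ in (\ref{self}) becomes $K^\mu/K^2$ with
\begin{equation}
K^\mu=k^\mu-h\,\frac{(k+n_H\cA)^\mu}{(k+n_H\cA)^2}.
\label{K}
\end{equation}
The terms proportional to $k^\mu\,k\cdot\cA$ cancel in the expansion, and
\begin{equation}
\frac{K^\mu}{K^2}=\frac{k^\mu}{k^2-h}-\frac{n_H\,h\,\cA^\mu}{(k^2-h)^2}
+{\cal O}(\cA^2).
\label{rule}
\end{equation}
Inserting the second term in (\ref{self}) at $p=0$, we find the convergent integral
\begin{equation}
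\delta c_3=n_H\kappa_t\int_0^\infty ds\,\frac{s\,h}{(s+h)^2(s+u)}
=n_H\kappa_t\,F(u/h),
\label{Fint}
\end{equation}
with $F$ given in (\ref{intro}). The integral shows that $F(x)$ decreases
monotonically from $F(0)=1$ to zero. At large $x$ it behaves as $(\ln x-1)/x$.

For the $H_2$-$t^c$ loop we write $H_2=s_\beta H+c_\beta H'$ and
$H_1^*=c_\beta H-s_\beta H'$. Here $s_\beta=\sin\beta$, $c_\beta=\cos\beta$, $H$ is
the SM doublet, and $H'$ has squared mass $w$. The Yukawa couplings are
$y_H=\tilde y_ts_\beta$ and $y_{H'}=\tilde y_tc_\beta$, and the ALP couplings are
\begin{equation}
c_{HH}=-n_Hc_\beta^2,\qquad c_{HH'}=c_{H'H}=n_Hs_\beta c_\beta,\qquad
c_{H'H'}=-n_Hs_\beta^2 .
\end{equation}
An insertion of $c_{IJ}$ on the scalar line contributes
\begin{equation}
-\frac{y_Ic_{IJ}y_J}{16\pi^2}\,\frac2d\int_k\frac{1}{(k^2-m_I^2)(k^2-m_J^2)}
=-\frac{y_Ic_{IJ}y_J}{32\pi^2}\left[B(0;m_I^2,m_J^2)+\frac12\right].
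\end{equation}
An insertion on the $t^c$ line again amounts to $p\to p-n_u\cA$. The diagrams with at
least one $H'$ propagator therefore sum to
\begin{equation}
\delta c_3=\kappa_tc_\beta^2\left[n_Hs_\beta^2\left(\ln\frac{m_A}{\mu_R}-\frac54\right)
-n_u\left(\ln\frac{\mu_R}{m_A}+\frac14\right)\right].
\label{heavyH}
\end{equation}

The remaining diagrams contain only SM fields. They depend on the ALP-top coupling
$C=c_Q+c_{u^c}+c_H$, which equals $n_u-n_Hc_\beta^2$ at tree level. We take their
$\overline{\rm MS}$ value from \cite{Bauer}, where $C$ is called $-c_{tt}$:
\begin{equation}
\delta c^d_{ij}=-C\,\frac{y_t^2}{16\pi^2}V_{ti}^*V_{tj}
\left[\ln\frac{\mu_R}{m_t}+E\right],\qquad
E=-\frac14-\frac32\,\frac{1-x_t+\ln x_t}{(1-x_t)^2},
\label{weak}
\end{equation}
where $x_t=m_t^2/m_W^2$. Adding all contributions at $\mu_R=\Lambda_a$ gives the
one-loop result
\begin{equation}
c^d_{ij}=\kappa_t\,V_{ti}^*V_{tj}
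\Big\{n_H\big[F(u/h)+s_\beta^2c_\beta^2\,X\big]-n_u\,Y\Big\},
\label{main}
\end{equation}
where
\begin{align}
X&=\ln\frac{m_A}{m_t}-\frac54+E,\nonumber\\
Y&=\int_0^1d\xi\,\xi\ln\frac{\Lambda_a^2}{(1-\xi)h+\xi u}
+c_\beta^2\left(\ln\frac{\Lambda_a}{m_A}+\frac14\right)
+s_\beta^2\left(\ln\frac{\Lambda_a}{m_t}+E\right).
\end{align}

This formula contains two known results. First, for a common mass $M$ the logarithms
in $Y$ are $2\ln(\Lambda_a/M)+s_\beta^2\ln(M/m_t)$. Together with the logarithm in
$X$, they reproduce the SUSY result of \cite{CIPY}. Second, $-2X$ equals the heavy
Higgs limit of the 2HDM function $X_1$ of \cite{HallWise,FLT}, as given in Eq.~(10)
of \cite{GN}, including the constant.

One can see why $F$ escapes the suppression by moving the ALP into the phases of the
mass parameters. For $n_u=n_d=0$, the only such parameter in a 2HDM is the
coefficient $b$ of $H_1H_2$ in the potential. The induced coupling is then
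proportional to ${\rm Im}(b^*\partial_\mu b)/m_A^4=n_Hs_\beta^2c_\beta^2\cA_\mu$.
In a SUSY model there is a second invariant,
${\rm Im}(\mu^*\partial_\mu\mu)/M^2=n_H\cA_\mu|\mu|^2/M^2$, and it does not depend
on $\beta$.

\subsection{Two-loop couplings}
\label{sec:two}

We now take the minimal SUSY DFSZ model, in which the ALP can be moved entirely into
the phases of $\mu$ and $b$. We consider $\tan\beta\gg1$, and keep the couplings
$g_3$ and $\tilde y_t$ and the trilinear soft term
$\tilde y_tA_t\,\tilde t^c\tilde Q_3H_2$. The left-handed squark mass matrix is taken
to commute with $P_t$. In this limit the following result is complete at two loops.
It omits two-loop terms that involve the electroweak gauge couplings, the other
Yukawa couplings or a power of $\cot\beta$.

Below the superpartner masses $\C_Q=c_3P_t$, where
\begin{equation}
c_3(\mu_R)=n_H\kappa_t\big[F(u/h)+\kappa_sF_s+\kappa_tF_t\big].
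\label{c3}
\end{equation}
To write $F_s$ and $F_t$ we define
\begin{align}
\langle f\rangle&=\int_0^\infty ds\,\frac{s\,h}{(s+h)^2}\,f(s),\nonumber\\
\ell&=\ln\frac{s+u}{\mu_R^2}-\frac us\ln\Big(1+\frac su\Big),\qquad
S(x)=T(x)+(x+s)B(s;x,0),\nonumber\\
\sigma(s;x)&=h\int_0^1d\xi\left[\frac{\xi}{h+(1-\xi)s}
+\frac{\xi(1-\xi)}{\xi w+(1-\xi)x+\xi(1-\xi)s}\right],
\label{defs}
\end{align}
and $\Delta=\xi h+(1-\xi)q$. In Appendix~\ref{app:diag} we derive
\begin{align}
F_s={}&\left\langle\frac{1}{s+u}\left[\frac12-\ell
+2\,\frac{S(q)-S(G)}{q-G}-2z(0;G,q)\right]\right\rangle\nonumber\\
&+2\left\langle\frac{S(u)-S(G)-2uB(s;u,0)}{(s+u)^2}\right\rangle
+\int_0^\infty ds\,\frac{s^2\,\sigma(s;u)}{(s+G)(s+q)^2},
\label{Fs}\\[2mm]
F_t={}&-\left\langle\frac{1}{s+u}\left[\frac{6s}{s+h}
\big(z(s;0,u)+z(s;0,q)\big)+z(0;h,u)\right]\right\rangle\nonumber\\
&+2\left\langle\frac{|A_t|^2B(s;q,0)+hB(s;q,w)+T(q)-S(h)}{(s+u)^2}\right\rangle
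\nonumber\\
&-\int_0^\infty ds\,\frac{s^2\,\sigma(s;q)}{(s+h)(s+u)^2}
-h\int_0^1d\xi\,\frac{\xi}{\Delta}
\left[\ln\frac{\Delta}{\xi(1-\xi)\mu_R^2}-\frac12\right].
\label{Ft}
\end{align}
All integrals converge for nonzero masses. If the five masses and $\mu_R$ are equal
to $M$, they can be done in closed form (Appendix~\ref{app:check}):
\begin{equation}
c_3(M)=n_H\kappa_t\left[\frac12-\frac{23}{12}\,\kappa_s
+\kappa_t\left(\frac{|A_t|^2}{6M^2}+\frac1{36}
-\frac{8\,{\rm Cl}_2(\pi/3)}{9\sqrt3}\right)\right],
\label{deg}
\end{equation}
where ${\rm Cl}_2(\pi/3)\simeq1.015$ is a value of the Clausen function.

At this order we also need the ALP-top coupling $C$, which vanishes at tree level
but not at one loop. The $\tilde H_2$-$\tilde Q_3$ loop of $t^c$ has the form
(\ref{Fint}), with $u\to q$ and a factor 2 from the $SU(2)_L$ sum. The top and stop
loops of $H_2$ contain no field coupled to $\cA_\mu$. Hence
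\begin{equation}
C(M)=n_H\kappa_t\big[F(u/h)+2F(q/h)\big].
\label{CM}
\end{equation}
In the SM the top Yukawa coupling drives the running \cite{CIPY,Bauer}
\begin{equation}
\frac{d}{d\ln\mu_R}\,(c_3,\,c_{t^c},\,c_H)=(1,\,2,\,6)\,\frac{y_t^2}{16\pi^2}\,C,
\qquad C=c_3+c_{t^c}+c_H .
\label{SMRG}
\end{equation}
Thus $C$ runs multiplicatively and $c_3-C/9$ is constant.

The matching (\ref{weak}) still applies to these non-universal couplings. Indeed,
opposite ALP-dependent rotations of $Q_3$ and $t^c$ move $c_3P_t$ into the down
Yukawa matrix without changing $C$. That matrix plays no role in the loop, and
undoing the rotation below the weak scale returns $c_3V_{ti}^*V_{tj}$. We arrive at
\begin{equation}
c^d_{ij}=V_{ti}^*V_{tj}\left\{c_3(M)-C(M)\left[\frac{1-e^{-9I}}{9}
+e^{-9I}\,\frac{y_t^2(m_t)}{16\pi^2}\,E\right]\right\},
\label{final}
\end{equation}
where $I=\int_{m_t}^Md\ln\mu_R\;y_t^2/16\pi^2$ and $M$ is the scale at which the
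superpartners are integrated out.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Implication for supersymmetric ALP models}
\label{sec:UV}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Field theoretic ALP}

Models that generate the $\mu$-term from PQ breaking, as in the Kim-Nilles mechanism
\cite{KN}, have $n_H\neq0$. With renormalizable Yukawa couplings they also have
$n_u=n_d=0$. For $m_t=163$~GeV one finds $E\simeq0.013$, so $X>0$ when
$m_A\gtrsim560$~GeV. The two remaining terms in (\ref{main}) then have the same sign.
Since $\tilde y_t\geq y_t$, the one-loop coupling satisfies
\begin{equation}
|c^d_{ij}|\;\geq\;|n_H|\,\frac{y_t^2}{16\pi^2}\,|V_{ti}V_{tj}|\,F(u/h)
\qquad\text{for every }\tan\beta .
\label{floor}
\end{equation}
The right-hand side is small only if the higgsinos are much lighter than the
right-handed stop. Even for $m_{\tilde t_R}=10|\mu|$ one has $F\simeq0.037$. For
$m_A=2$~TeV this exceeds the Higgs term when $\tan\beta\gtrsim6$.

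One may ask whether squark flavor mixing can remove the effect. Let the soft terms be
arbitrary, with right-handed squark masses
$\tilde u^c{\bf m}_u^2\tilde u^{c\dagger}+\tilde d^c{\bf m}_d^2\tilde d^{c\dagger}$.
We apply (\ref{Fint}) to each squark mass eigenstate, and exchange $H_1$ and $H_2$ to
obtain the $\Y_d$ loop. The one-loop superpartner contribution is
\begin{equation}
\delta\C_Q=\frac{n_H}{16\pi^2}\left[\Y_u^\dagger F({\bf m}_u^2/h)\,\Y_u
+\Y_d^\dagger F({\bf m}_d^2/h)\,\Y_d\right].
\label{matrix}
\end{equation}
The left-handed squark masses, the $A$-terms and the gaugino masses do not enter.

In the down quark mass basis the first term in the bracket is
$v_i^\dagger{\bf F}v_j$, where
$v_j=(\tilde y_uV_{uj},\tilde y_cV_{cj},\tilde y_tV_{tj})^T$. The matrix ${\bf F}$ is
hermitian. Its extreme eigenvalues $F_-$ and $F_+$ are the values of $F$ for the
heaviest and the lightest right-handed up-type squark. We can therefore write
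\begin{equation}
{\bf F}=\tfrac12(F_++F_-)\,{\bf 1}+\tfrac12(F_+-F_-)\,U,\qquad \|U\|\leq1 .
\end{equation}
Using $|v_i^\dagger Uv_j|\leq|v_i||v_j|$, we obtain an inequality of the Wielandt
type,
\begin{equation}
{\rm Re}\,\frac{v_i^\dagger{\bf F}v_j}{v_i^\dagger v_j}\;\geq\;
F_--\epsilon_{ij}(F_+-F_-),\qquad
\epsilon_{ij}=\frac12\left(\frac{|v_i||v_j|}{|v_i^\dagger v_j|}-1\right).
\label{wiel}
\end{equation}
It cannot be improved. If the phases are chosen so that $v_i^\dagger v_j>0$, equality
holds when $U$ is a reflection taking $v_j/|v_j|$ to $-v_i/|v_i|$.

The bound is strong because the three vectors $v_j$ are almost parallel. With
$r_j=m_cV_{cj}/(m_tV_{tj})$ one has $\epsilon_{ij}\simeq|r_i-r_j|^2/4$. For
$m_c/m_t=0.0036$ this gives $\epsilon_{ds}\simeq4\times10^{-4}$ and
$\epsilon_{db},\epsilon_{sb}\simeq2\times10^{-3}$. The off-diagonal entries of
$F({\bf m}_d^2/h)$ are at most $1/2$ in modulus, because its eigenvalues lie in
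$[0,1]$. So for any soft terms the contribution (\ref{matrix}) obeys
\begin{equation}
|\delta c^d_{ij}|\;\geq\;\frac{|n_H|}{16\pi^2}
\Big\{|v_i^\dagger v_j|\,\big[F_--\epsilon_{ij}(F_+-F_-)\big]
-\tfrac12\,\tilde y_{d_i}\tilde y_{d_j}\Big\}.
\label{anyflavor}
\end{equation}
Here $|v_i^\dagger v_j|$ equals $\tilde y_t^2|V_{ti}V_{tj}|$ to about $1\%$. The last
term is about $0.02\,(\tan\beta/50)^2$ times $|v_d^\dagger v_s|$ for $s\to d$, and
about $0.2\,(\tan\beta/50)^2$ times $|v_s^\dagger v_b|$ for $b\to s$.

Beyond one loop there are corrections enhanced by $\tan\beta$. Consider minimally
flavor violating soft terms for which the SM down Yukawa matrix has the standard form
\cite{MFV}
\begin{equation}
{\bf y}_d=c_\beta\,(1+\epsilon_0\tan\beta)\,\Y_d\,(1+\eta P_t),
\end{equation}
where $\eta$ is a loop factor times $\tan\beta$. Keeping the third generation Yukawa
couplings, (\ref{matrix}) reads $\delta\C_Q=n_H(\gamma_tP_t+\gamma_b|\hat b\rangle
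\langle\hat b|)$. Here $|\hat b\rangle$ is the doublet that couples to $b^c$ in the
superpotential, and
\begin{equation}
\gamma_t=\kappa_tF(u/h),\qquad
\gamma_b=\frac{|\tilde y_b|^2}{16\pi^2}\,F(m_{\tilde b_R}^2/h).
\end{equation}
The physical $b_L$ satisfies $\langle b|\propto\langle\hat b|(1+\eta P_t)$. Inverting
this relation gives $\langle\hat b|b\rangle=1$ and
$\langle\hat b|d_j\rangle=-\eta V_{tb}^*V_{tj}$ for $j=d,s$, up to relative
corrections of order $|V_{ts}|^2$. To all orders in $\eta$, we find
\begin{equation}
\delta c^d_{sb}=n_HV_{ts}^*V_{tb}\,(\gamma_t-\eta^*\gamma_b),\qquad
\delta c^d_{ds}=n_HV_{td}^*V_{ts}\,(\gamma_t+|\eta|^2\gamma_b).
\end{equation}
These corrections can have either sign in $b\to s$, but they can only increase the
$s\to d$ coupling.

The $\gamma_b$ term also gives the up-type quarks the one-loop coupling
$\delta c^u_{ij}=n_H\gamma_bV_{ib}V_{jb}^*$, which grows as $\tan^2\beta$. In the
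leading log approximation such growth requires $n_d\neq0$ \cite{CIPY}.

\subsection{String theoretic ALP}

In the large volume models considered in \cite{CIPY}, the couplings $c_\Phi$ are
proportional to the modular weights and are of order $1/16\pi^2$. For universal
weights $n_H=2n_u/3$. The logarithms in $Y$ then dominate (\ref{main}), and the
conclusions of \cite{CIPY} are unchanged.

The situation differs when $Q$, $u^c$ and $H_2$ have zero weight and $H_1$ does not.
Then $n_u=0$ and $n_H\neq0$, and the coupling (\ref{main}) tends to (\ref{intro})
instead of falling as $1/\tan^2\beta$. Because $n_H$ is itself of the size of a loop
factor here, this term is of the same order as the loops of the ALP couplings to the
gauge multiplets. A full prediction for this case needs those loops as well, and we
have not computed them.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Meson decays and the ALP decay constant}
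\label{sec:pheno}
%%%%%%%%%%%%%%%%%%%%%%%%%%

As an example we take the minimal SUSY DFSZ model with a common mass $M=2$~TeV and
$A_t=0$. We use $\tilde y_t(M)=0.82$ and $g_3(M)=1.02$, so that
$\kappa_t=4.26\times10^{-3}$ and $\kappa_s=8.8\times10^{-3}$. The SM coupling $y_t$
falls from $0.94$ at $m_t$ to $0.83$ at $M$, which gives $I\simeq0.012$. Then
(\ref{deg})--(\ref{final}) yield
\begin{equation}
\frac{c^d_{ij}}{n_HV_{ti}^*V_{tj}}=\kappa_t\,(0.500-0.017-0.002-0.018)
\simeq2.0\times10^{-3}.
\label{number}
\end{equation}
The four terms are the one-loop threshold, its strong and top Yukawa corrections, and
the SM evolution. The higher orders lower the one-loop value by about $7\%$.

Table~\ref{tab} compares this with the earlier one-loop results. In the same units,
the $aW\widetilde W$ coupling contributes about $1.3\times10^{-5}\,|C_{aWW}|$
\cite{ILS,Bauer}, with $C_{aWW}$ normalized as in \cite{CIPY}. It is a small
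correction to (\ref{number}) when $C_{aWW}$ is of order $n_H$.

\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
\hline
$\ \tan\beta\ $ & \ leading log (\ref{LL})\ & \ one-loop 2HDM\ & \ this work\ &
\ ratio to (\ref{LL})\ \\
\hline
5  & $5.4\times10^{-4}$ & $2.7\times10^{-4}$ & $2.2\times10^{-3}$ & 4\\
10 & $1.4\times10^{-4}$ & $7.0\times10^{-5}$ & $2.0\times10^{-3}$ & 15\\
30 & $1.5\times10^{-5}$ & $7.8\times10^{-6}$ & $2.0\times10^{-3}$ & 130\\
50 & $5.6\times10^{-6}$ & $2.8\times10^{-6}$ & $2.0\times10^{-3}$ & 350\\
\hline
\end{tabular}
\caption{Values of $c^d_{ij}/(n_HV_{ti}^*V_{tj})$ for $M=2$~TeV. The second and third
columns use $y_t(m_t)$, and the third is $y_t^2c_\beta^2X/16\pi^2$. The fourth is the
sum of the third and (\ref{number}).}
\label{tab}
\end{table}

For a light ALP the width of $B\to Ka$ is \cite{CIPY}
\begin{equation}
\Gamma(B\to Ka)=\frac{m_B^3}{64\pi}\,\frac{|c^d_{sb}|^2}{f_a^2}
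\left(1-\frac{m_K^2}{m_B^2}\right)^3{\cal F}_K^2,
\end{equation}
with ${\cal F}_K\simeq0.33$ \cite{BZ}. The width of $K_L\to\pi^0a$ has the same form,
with the kaon and pion masses, the coupling ${\rm Im}\,c^d_{ds}$ and a unit form
factor. We take $|V_{ts}|=0.041$, $|{\rm Re}\,V_{td}^*V_{ts}|=3.2\times10^{-4}$ and
$|{\rm Im}\,V_{td}^*V_{ts}|=1.4\times10^{-4}$. For $\tan\beta\gtrsim10$ we obtain
\begin{align}
{\rm Br}(B^+\to K^+a)&\simeq1.3\times10^{-9}\;n_H^2
\left(\frac{10^6\,{\rm GeV}}{f_a}\right)^2,\nonumber\\
{\rm Br}(K_L\to\pi^0a)&\simeq3\times10^{-12}\;n_H^2
\left(\frac{10^6\,{\rm GeV}}{f_a}\right)^2 .
\end{align}
These rates exceed those from (\ref{LL}) by a factor of about $200$ at
$\tan\beta=10$, and by more than $10^4$ at $\tan\beta=30$. A given limit on either
branching ratio translates into a bound on $f_a$ that is stronger by the factor in
the last column of Table~\ref{tab}. The experimental limits also depend on the ALP
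lifetime, and we do not recast them here.

The gain is smaller in $K^+\to\pi^+a$. This decay has a long-distance amplitude from
the flavor-conserving ALP couplings, which is not suppressed at large $\tan\beta$.
At leading chiral order it is given by Eq.~(16) of \cite{BauerK}. In the notation of
that paper, our model has $c_{uu}=0$, $c_{dd}=c_{ss}=n_H$ and $c_{GG}=-3n_H/2$. For
$m_a\ll m_\pi$ the effect is to replace $c^d_{ds}$ by
\begin{equation}
c_{\rm eff}=c^d_{ds}+n_HN_8\left(\frac{12\,m_K^2}{4m_K^2-m_\pi^2}-1\right),
\qquad|N_8|\simeq1.53\times10^{-7}.
\end{equation}
The second term is real, with magnitude $3.2\times10^{-7}|n_H|$. Depending on the
sign of $N_8$, we find $|c_{\rm eff}/n_H|\simeq4\times10^{-7}$ or $1\times10^{-6}$.

For a light ALP that leaves the detector, the NA62 data \cite{NA62} imply
$|c_{\rm eff}|/f_a<1.83\times10^{-12}\,{\rm GeV}^{-1}$ \cite{WGZ}. This gives
$f_a/|n_H|\gtrsim2.3\times10^5$~GeV or $5.4\times10^5$~GeV, compared with
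$1.7\times10^5$~GeV from the long-distance term alone. These numbers are subject to
higher order chiral corrections \cite{Cornella}. Astrophysical bounds are stronger
in the mass and coupling ranges where they apply.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conc}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We have computed the superpartner threshold corrections to the flavor-changing
couplings of an ALP which is flavor universal at tree level. If the $\mu$-term
carries PQ charge, these corrections remove the $1/\tan^2\beta$ suppression of the
leading logarithms. The one-loop coupling is (\ref{main}). Its complete two-loop
strong and top Yukawa corrections at large $\tan\beta$ are given by
(\ref{c3})--(\ref{final}), and they amount to several percent.

The higgsino-stop term depends on the superpartner spectrum only through mass ratios,
up to the running of the couplings. It has the same sign as the heavy Higgs term, and
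(\ref{anyflavor}) limits how much squark flavor mixing can reduce it at one loop.
The rates of $B\to Ka$ and $K_L\to\pi^0a$ in such models are therefore sensitive to
$m_{\tilde t_R}/|\mu|$, even if the superpartners are too heavy to be produced.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-loop diagrams}
\label{app:diag}
%%%%%%%%%%%%%%%%%%%%%%%%%%

In the limit of Sec.~\ref{sec:two}, the ALP couples only to the $H_1$ multiplet. The
fermion $\tilde H_1$ interacts only through its mass. The scalar $H_1$ interacts only
through the $F$-term vertex $\mu^*\tilde y_t\,\tilde t^c\tilde Q_3H_1^*$. Every
diagram is therefore a self-energy of $Q_3$ at zero momentum, with either the
insertion (\ref{rule}) on a higgsino line or a momentum shift on an $H_1$ line.

Each diagram contains an explicit factor $h$, so it has no overall divergence. Once
the one-loop subdiagram is renormalized, the last integration can be done in four
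dimensions. We quote all contributions to $c_3$ in units of $n_H\kappa_t$.

The one-loop term is $\langle1/(s+u)\rangle$. A stop self-energy, defined by the
inverse propagator $p^2-u+\Pi$, adds $\langle\Pi/(s+u)^2\rangle$. A relative
correction $\delta_V$ to the $Q_3\tilde H_2\tilde t^c$ vertex adds
$\langle2\delta_V/(s+u)\rangle$. A correction $\delta Z$ to the kinetic term of $Q_3$
adds $-\delta Z\,F(u/h)$.

We also need the one-loop ALP couplings of off-shell squarks. For $\tilde Q_3$ with
momentum $l$ and $s=-l^2$, the self-energies that contain $\tilde H_2$ or $H_1$ are
\begin{equation}
\kappa_t\int_k\frac{2k\cdot(l-k)}{(k^2-h)(l-k)^2}+\kappa_t\,h\,B(s;u,w).
\end{equation}
We apply (\ref{rule}) to the first term and $l\to l+n_H\cA$ to the second. The result
is $2\,l\cdot\cA\;n_H\kappa_t\,\sigma(s;u)$, and the two loops give the two terms of
$\sigma$ in (\ref{defs}). Thus $\tilde Q_3$ has the momentum-dependent coupling
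$n_H\kappa_t\sigma(s;u)$. In the same way $\tilde t^c$ has the coupling
$2n_H\kappa_t\sigma(s;q)$.

Let a scalar $\phi$ with coupling $c(s)$ run in the loop generated by a vertex
$y\,Q\chi\phi$. Expanding its propagator in (\ref{self}) and averaging over angles
gives the contribution
\begin{equation}
-\frac{|y|^2}{32\pi^2}\int_0^\infty ds\,
\frac{s^2\,c(s)}{(s+m_\chi^2)(s+m_\phi^2)^2}
\label{scalarins}
\end{equation}
to $c_3$. The sign is reversed if the vertex contains $\phi^*$ instead of $\phi$.

\subsection{Strong corrections}

We use the Feynman gauge and a gluon mass $\lambda\to0$ as infrared regulator. No
three-gluon vertex occurs at this order. In the effective theory the gluon correction
to the conserved quark current vanishes at zero momentum transfer, so there is
nothing to subtract. There are four groups of diagrams.

{\it Stop self-energy.} The gluon loop, the gluino loop and the $D$-term tadpole give
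\cite{PBMZ}
\begin{align}
\Pi&=2\kappa_s\big[(s-u)B(s;u,0)+T(u)-(s+G)B(s;G,0)-T(G)\big]\nonumber\\
&=2\kappa_s\big[S(u)-S(G)-2uB(s;u,0)\big].
\end{align}
This is the second term of (\ref{Fs}).

{\it Gluons attached to $Q_3$.} Let $k$ be the higgsino momentum, $s=-k^2$ and
$D=(l+k)^2-u$. We define
\begin{align}
J&=-\int_l\frac{1}{l^2(l^2-\lambda^2)D}
=\frac1{\lambda^2}\int_0^1d\xi\,
\ln\left[1+\frac{(1-\xi)\lambda^2}{\xi\,(u+(1-\xi)s)}\right]\nonumber\\
&\to\frac{1+\ell+\ln(\mu_R^2/\lambda^2)}{s+u}\qquad(\lambda\to0).
\end{align}
The gluon exchanged between the two external legs has the numerator
$\gamma^\nu(\gamma\cdot l)(\gamma\cdot\cA)(\gamma\cdot l)\gamma_\nu$. Its angular
average is $l^2\,\gamma\cdot\cA$, and the diagram gives $\kappa_s\langle J\rangle$.
The gluon exchanged between $Q_3$ and the stop gives
\begin{equation}
\delta_V=\kappa_s\int_l\frac{l^2+2l\cdot k}{l^2(l^2-\lambda^2)D}
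=\kappa_s\left[1+\ln\frac{\mu_R^2}{\lambda^2}-(s+u)J\right]=-\kappa_s\,\ell,
\end{equation}
where we used $l^2+2l\cdot k=D+s+u$. In dimensional reduction the quark self-energy
gives $\delta Z=2\kappa_sz(0;0,\lambda^2)=\kappa_s[\ln(\mu_R^2/\lambda^2)+1/2]$. The
regulator cancels in the sum, which is $\kappa_s\langle(1/2-\ell)/(s+u)\rangle$.

{\it Gluino vertex and wave function.} The triangle of $\tilde Q_3$, the gluino and
$t^c$ has no gluino mass insertion. Using $2l\cdot(l+k)=(l+k)^2+l^2+s$ and partial
fractions, we find
\begin{equation}
\delta_V=\kappa_s\int_l\frac{2\,l\cdot(l+k)}{(l^2-q)(l^2-G)(l+k)^2}
=\kappa_s\,\frac{S(q)-S(G)}{q-G}.
\end{equation}
The gluino-squark loop of $Q_3$ has the form (\ref{self}) with
$\kappa_t\to2\kappa_s$, so it gives $\delta Z=2\kappa_sz(0;G,q)$. These two
contributions and the gluon diagrams form the first term of (\ref{Fs}).

{\it ALP emission from $\tilde Q_3$ in the gluino loop.} We use (\ref{scalarins})
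with the reversed sign, $|y|^2/16\pi^2=2\kappa_s$ and $c(s)=n_H\kappa_t\sigma(s;u)$.
This is the last term of (\ref{Fs}).

\subsection{Top Yukawa corrections}

Each cubic vertex contains either one field from each of the multiplets $Q_3$ and
$t^c$, or their conjugates. Every propagator between two cubic vertices joins
vertices of opposite type. Triangle subdiagrams are therefore absent, and only
self-energy insertions occur. We give the light scalar $H_2$ a squared mass $r\to0$
as infrared regulator. There are five contributions.

{\it Higgsino self-energy.} The $Q_3$-$\tilde t^c$ and $t^c$-$\tilde Q_3$ loops
multiply the first term of (\ref{K}) by
\begin{equation}
Z=1+3\kappa_t\big[z(s;0,u)+z(s;0,q)\big].
\end{equation}
The denominator of the insertion in (\ref{rule}) becomes $(Zk^2-h)^2$. The
contribution is $-\langle2s(Z-1)/[(s+h)(s+u)]\rangle$.

{\it Wave function of $Q_3$.} By (\ref{self}), $\delta Z=\kappa_tz(0;h,u)$. The
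$H_2$-$t^c$ loop adds $\kappa_tz(0;0,r)$, but it is also present in the effective
theory and cancels in the matching. This contribution and the preceding one form the
first term of (\ref{Ft}).

{\it Stop self-energy.} The $Q_3$-$\tilde H_2$ loop, the two scalar loops and the two
$F$-term tadpoles give
\begin{equation}
\Pi=2\kappa_t\big[-S(h)+|A_t|^2B(s;q,r)+hB(s;q,w)+T(q)+T(r)\big].
\label{PiY}
\end{equation}
For $r\to0$ this gives the second term of (\ref{Ft}).

{\it ALP emission from the stop.} Eq.~(\ref{scalarins}) with
$c(s)=2n_H\kappa_t\sigma(s;q)$ gives the third term of (\ref{Ft}).

{\it ALP emission from $t^c$.} By (\ref{rule}), an off-shell $t^c$ has the coupling
$2n_H\kappa_t\,\varphi(s)$, where
\begin{equation}
\varphi(s)=h\int_0^1d\xi\,\frac{\xi}{\Delta+\xi(1-\xi)s}.
\end{equation}
After angular averaging, a coupling $c$ changes the factor $k^\mu/k^2$ of a massless
fermion in the loop by $-c\,\cA^\mu/(2k^2)$. The $H_2$-$t^c$ loop therefore gives
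\begin{equation}
-\kappa_t\int_0^\infty ds\,\frac{\varphi(s)}{s+r}\;\to\;
-\kappa_t\,h\int_0^1d\xi\,\frac\xi\Delta\,\ln\frac{\Delta}{\xi(1-\xi)\,r}.
\label{tc}
\end{equation}
The same loop in the effective theory has the constant coupling
$2n_H\kappa_t\varphi(0)$, and equals $-\kappa_t\varphi(0)[\ln(\mu_R^2/r)+1/2]$.
Subtracting it removes $r$ and leaves the last term of (\ref{Ft}).

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Checks and the equal-mass limit}
\label{app:check}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Scale dependence}

The derivatives of $B$, $z$, $T(x)$, $S(x)$ and $\ell$ with respect to $\ln\mu_R^2$
are $1$, $1/2$, $x$, $2x+s$ and $-1$. With $F=F(u/h)$ and
$\Sigma=q+u-h+|A_t|^2$, the explicit scale dependence of (\ref{Fs}) and (\ref{Ft}) is
\begin{align}
\frac{\partial F_s}{\partial\ln\mu_R^2}&=4F+4G\,\partial_uF,\nonumber\\
\frac{\partial F_t}{\partial\ln\mu_R^2}
&=-\frac{11}2F-3h\,\partial_hF-2\Sigma\,\partial_uF+F(q/h).
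\end{align}
A light $H_2$ has soft squared mass $-h$, so the MSSM parameters run as \cite{MV}
\begin{equation}
\frac{d\ln\kappa_t}{d\ln\mu_R^2}=6\kappa_t-4\kappa_s,\qquad
\frac{d\ln h}{d\ln\mu_R^2}=3\kappa_t,\qquad
\frac{du}{d\ln\mu_R^2}=2\kappa_t\Sigma-4\kappa_sG .
\label{MSSMRG}
\end{equation}
Combining these in (\ref{c3}) gives
$dc_3/d\ln\mu_R=n_H\kappa_t^2[F(u/h)+2F(q/h)]$. This is the SM equation (\ref{SMRG})
with the coupling (\ref{CM}), as it must be.

\subsection{Supersymmetric limit}

The non-logarithmic terms can be tested by switching off the soft terms. Both Higgs
multiplets then have mass $|\mu|$, and integrating them out gives a superfield wave
function factor $Z_Q$. The ALP superfield enters only through
$h\propto1/Z_{H_1}$. Analytic continuation into superspace \cite{AGLR}, which was
used in \cite{CIPY} for the running, then implies
\begin{equation}
c_3=-n_H\frac{\partial\ln Z_Q}{\partial L},\qquad L=\ln\frac h{\mu_R^2}.
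\end{equation}
At one loop $\ln Z_Q=\kappa_tB(0;h,0)=\kappa_t(1-L)$. The two-loop anomalous
dimension of $Q_3$ has no $\kappa_t\kappa_s$ term, and it gives
$d\ln Z_Q/d\ln\mu_R^2=\kappa_t-5\kappa_t^2$ \cite{MV}. Together with (\ref{MSSMRG}),
this fixes the $L$-dependence of $\ln Z_Q$ at two loops. The prediction is
\begin{equation}
c_3=n_H\kappa_t\big[1+\kappa_s(4-4L)+\kappa_t(6L-8)\big].
\label{susy}
\end{equation}

The first term agrees with $F(0)=1$. In (\ref{Fs}) we set $u=0$, $w=h$ and
$q=G=m^2\to0$. Then $\sigma=(h/s)\ln(1+s/h)$, and the divided difference becomes
$S'(q)=2B(s;q,0)-2$. The three terms give
\begin{equation}
\left(\frac92-5L+\ln\frac{m^2}{\mu_R^2}\right)+0
+\left(\ln\frac h{m^2}-\frac12\right)=4-4L .
\end{equation}

For the top Yukawa corrections we set $u=q=A_t=0$ and $w=r=h$. We make no subtraction,
since $H_2$ is now heavy. The five contributions of Appendix~\ref{app:diag} are, in
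order,
\begin{equation}
-3(1-L)\;-\;(1-L)\;-\;2\left(2-L-\frac{\pi^2}6\right)\;-\;\frac{\pi^2}6\;-\;
\frac{\pi^2}6\;=\;6L-8 .
\end{equation}
Both sums agree with (\ref{susy}).

\subsection{Equal masses}

We set $h=u=q=G=w=\mu_R^2=1$. Then $z(0;1,1)=0$, $T(1)=1$, and
\begin{equation}
B(s;1,0)=2-\frac{1+s}{s}\ln(1+s),\qquad
2z(s;0,1)=2+\frac1s-\frac{(1+s)^2}{s^2}\ln(1+s).
\end{equation}
The integrals of these functions are elementary. The remaining ones involve
$R(s)=-B(s;1,1)=\int_0^1d\xi\ln(1+ps)$, where $p=\xi(1-\xi)$. Let $\bar p=1-p$ and
\begin{equation}
N_k=\int_0^1\frac{d\xi}{\bar p^{\,k}},\qquad
P_k=-\int_0^1d\xi\,\frac{\ln p}{\bar p^{\,k}},\qquad
J_n=\int_0^\infty ds\,\frac{s\,R(s)}{(1+s)^n}.
\end{equation}
We have $P_0=2$ and the standard integral $P_1=(4/\sqrt3)\,{\rm Cl}_2(\pi/3)$.
Integration by parts with
$\partial_\xi[(2\xi-1)\bar p^{-k}]=(2-4k)\bar p^{-k}+3k\,\bar p^{-k-1}$ gives
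\begin{equation}
N_2=\frac{2+2N_1}3,\qquad P_2=\frac23P_1+N_1,\qquad P_3=P_2+\frac{2+N_1}6 .
\end{equation}
Doing the $s$ integrals first and using these relations, we find
\begin{align}
J_3&=-\int_0^1d\xi\left[\frac{p\ln p}{\bar p}+\frac{p^2\ln p}{2\bar p^2}
+\frac p{2\bar p}\right]=\frac{P_1}3-\frac12,\nonumber\\
J_3-3J_4&=\int_0^\infty ds\,\frac{s^2R'(s)}{(1+s)^3}
=-\int_0^1d\xi\left[\frac{p\ln p}{\bar p^3}+\frac{p(3-p)}{2\bar p^2}\right]=\frac16 .
\end{align}
Hence $J_4=(P_1-2)/9$. The second term of $\sigma(s;1)$ is $R'(s)$, so
$\int_0^\infty ds\,s^2\sigma(s;1)/(1+s)^3=1/2+1/6$. The successive terms of
(\ref{Fs}) and (\ref{Ft}) are then
\begin{equation}
F_s=-\frac94-\frac13+\frac23,\qquad
F_t=1+\left(\frac{|A_t|^2}{6}-2J_4\right)-\frac23-\frac34,
\end{equation}
which gives (\ref{deg}).

\end{document}
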